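\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{St}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Limiting Sobolev inequalities for non-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(D)$ be a homogeneous scalar differential operator of order $m\geq 2$ on $\R^d$, $d\geq 3$, with constant real coefficients. We determine when the inequality $\|\nabla^{m-2}u\|_{L_{d/(d-2)}}\lesssim\|P(D)u\|_{L_1}$ holds for all test functions. This is the first case of the limiting Sobolev inequality that the theory of elliptic canceling operators leaves open.
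\begin{itemize}
\item The inequality holds if and only if $d$ is $3$ or $4$ and the real zeros of $P$ form a non-empty regular cone with definite curvature. Among second order operators, only the wave operators on $\R^{1+2}$ and $\R^{1+3}$ qualify.
\item In every dimension $d\geq 4$, two curvatures of the same sign suffice for an estimate of $u$ in $\dot H^{m-d/2}$.
\item The analogous inequality for the Schr\"odinger operator holds exactly in one and two space dimensions.
\end{itemize}
The proofs develop a device of Goldberg and Stolyarov. The Fourier transform of $P(D)u$ vanishes on a surface, and this allows one to rewrite a squared norm as a bilinear form with a much better kernel. We apply the device to a cone, at all scales simultaneously, and give a pointwise version of it that reaches $L_3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Overview of the problem}\label{s11}
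Let $A(D)$ be a homogeneous differential operator of order $m$ on $\R^d$ with constant, possibly matrix, coefficients. The limiting Sobolev inequality with a loss of $j$ derivatives is
\begin{equation}\label{General}
\|\nabla^{m-j}u\|_{L_{\frac{d}{d-j}}(\R^d)}\lesssim\|A(D)u\|_{L_1(\R^d)},\qquad u\in C_0^\infty(\R^d).
\end{equation}
The sign $\lesssim$ hides a constant that does not depend on $u$. The exponent on the left is dictated by scaling. The case $A(D)=\nabla$ is the inequality of Gagliardo and Nirenberg.

For elliptic operators, the question of when \eqref{General} holds has been answered. Following the work of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS} proved that for $j<d$ the necessary and sufficient condition is that $A(D)$ be canceling. The case $j=d$ is due to Rai\c{t}\u{a} \cite{Raita}. Scalar elliptic operators are never canceling, and for $j<d$ their fundamental solutions violate \eqref{General}.

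If $j=1$, ellipticity is necessary \cite{VS}, so the picture is complete. If $j\geq 2$, it is not necessary. An example from \cite{VS} is the inequality
\begin{equation*}
\|u\|_{L_2(\R^4)}\lesssim\|\partial_1\partial_2u\|_{L_1}+\|\partial_3\partial_4u\|_{L_1}.
\end{equation*}
This leaves the problem of deciding which non-elliptic operators satisfy \eqref{General}. To the best of our knowledge, it has remained open even when $j=2$ and $A(D)$ is a single scalar operator.

We solve that case for real coefficients. Throughout the paper, $d\geq3$, $D=-i\nabla$, and $P$ is a non-zero real homogeneous polynomial of degree $m\geq2$ on $\R^d$. The inequality in question is
\begin{equation}\label{Main}
\|\nabla^{m-2}u\|_{L_{\frac{d}{d-2}}(\R^d)}\lesssim\|P(D)u\|_{L_1(\R^d)},\qquad u\in C_0^\infty(\R^d).
\end{equation}

At first sight, real zeros of $P$ should only make things worse. The fundamental solution of the wave operator $\Box=\partial_t^2-\Delta$ on $\R^{1+3}$ is not even a function. However, the Fourier transform of $f=P(D)u$ has to vanish on the characteristic cone
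\begin{equation*}
\Sigma=\{\zeta\in\R^d\setminus\{0\}\mid P(\zeta)=0\}.
\end{equation*}
If $\Sigma$ is curved, this keeps $f$ away from point masses, so the cone can play the role of the cancellation condition. Whether the gain outweighs the singularity of $1/P$ depends on the dimension and on the signs of the curvatures.

\subsection{Statement of results}\label{s12}
\begin{Def}
A point $\zeta\in\Sigma$ is regular if $\nabla P(\zeta)\ne0$. At such a point, the restriction of the Hessian $\nabla^2P(\zeta)$ to the tangent hyperplane $T_\zeta\Sigma$ has $\zeta$ in its kernel. The induced quadratic form on the $(d-2)$-dimensional space $T_\zeta\Sigma/\R\zeta$ is called the curvature form at $\zeta$.
\end{Def}

\begin{Th}\label{MainTheorem}
The inequality \eqref{Main} holds if and only if the following conditions are all satisfied:
\begin{enumerate}
\item $\Sigma$ is not empty;
\item every point of $\Sigma$ is regular and has a non-degenerate curvature form;
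\item $d\leq4$;
\item the curvature form is definite at every point of $\Sigma$.
\end{enumerate}
\end{Th}

For $d=3$, the last condition follows from the second one. In dimensions three and four, the theorem gives \eqref{Main} for $\Delta\Box$ (with $\Delta$ the Laplacian in all $d$ variables) and for products of wave operators with distinct speeds. It shows that \eqref{Main} fails for $\Box^2$ and for $\partial_1^4+\partial_2^4-\partial_3^4$.

\begin{Cor}\label{Quadratic}
Let $Q$ be a real quadratic form on $\R^d$. The inequality $\|u\|_{L_{d/(d-2)}}\lesssim\|Q(D)u\|_{L_1}$ holds if and only if $Q(D)$ is, up to sign and a linear change of variables, the wave operator on $\R^{1+2}$ or on $\R^{1+3}$.
\end{Cor}

The restriction on the dimension disappears if more derivatives may be lost.

\begin{Th}\label{HilbertTheorem}
Let $d\geq4$. Assume that $\Sigma$ is not empty, that all its points are regular, and that at each of them the curvature form is definite on some two-dimensional subspace. Then
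\begin{equation}\label{Hilbert}
\int_{\R^d}|\zeta|^{2m-d}|\hat u(\zeta)|^2\,d\zeta\lesssim\|P(D)u\|_{L_1}^2,\qquad u\in C_0^\infty(\R^d).
\end{equation}
Consequently, $P(D)$ satisfies \eqref{General} for every integer $j\leq m$ with $\frac d2\leq j<d$.
\end{Th}

Three non-zero curvatures always include two of the same sign. So \eqref{Hilbert} holds for every indefinite non-degenerate quadratic form in dimension five or higher. There is also an anisotropic counterpart of Corollary~\ref{Quadratic}, in which the signature plays no role.

\begin{Th}\label{SchrodingerTheorem}
Let $B$ be a real quadratic form on $\R^n$, $n\geq1$. The inequality
\begin{equation}\label{Schrodinger}
\|u\|_{L_{\frac{n+2}{n}}(\R^{1+n})}\lesssim\|(i\partial_t+B(\nabla))u\|_{L_1(\R^{1+n})},\qquad u\in C_0^\infty(\R^{1+n}),
\end{equation}
holds if and only if $B$ is non-degenerate and $n\leq2$.
\end{Th}

\begin{Rem}
We do not classify systems or operators with complex coefficients. For $j\geq3$ we obtain only the sufficient condition of Theorem~\ref{HilbertTheorem}.
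\end{Rem}

\subsection{Overview of proofs}\label{s13}
The idea that we take from Goldberg and Stolyarov \cite{GS} is the following. Let $\hat f$ vanish on a curved surface, and let $\Theta(r)$ be the squared $L_2$ norm of $\hat f$ on the copy of this surface shifted by $r$. The function $\Theta$ is a translation invariant quadratic form in $f$. Thanks to the curvature, it is far more regular in $r$ than $\hat f$ itself. Since $\Theta(0)=0$, certain positive quantities that are infinite for general $f$ coincide with bilinear expressions that are bounded for all $f$.

The simplest instance of Theorem~\ref{MainTheorem} can be read off from an explicit kernel.

\begin{proof}[Proof of \eqref{Main} for the wave operator on $\R^{1+3}$]
The function $\frac1{8\pi}\one_{\{t>|x|\}}$ is a fundamental solution of $\Box^2$, see \cite{Riesz}. Average it with its reflection and subtract a constant. We obtain the fundamental solution $E=\frac1{32\pi}\sign(t^2-|x|^2)$. Hence
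\begin{equation*}
\|u\|_{L_2}^2=\langle E*\Box^2u,u\rangle=\langle E*\Box u,\Box u\rangle\leq\frac1{32\pi}\|\Box u\|_{L_1}^2.\qedhere
\end{equation*}
\end{proof}

In Section~\ref{S2} we find a substitute for $E$ on a general cone and prove Theorem~\ref{HilbertTheorem}. Since the right-hand side of \eqref{Hilbert} is an $L_1$ norm, estimates for separate dyadic frequencies cannot be summed. We treat all of them at once by integrating over whole lines in the cone, with both halves of each line included.

For $d=3$ the target space is $L_3$, and a quadratic form is not enough. We use the vanishing condition to represent the same function twice, by a retarded and by an advanced kernel. Neither kernel maps $L_1$ to $L_3$. However, the product of their translates is uniformly bounded in $L_{3/2}$. This is done in Section~\ref{S3}.

Section~\ref{S4} contains the ``only if'' part of Theorem~\ref{MainTheorem}. A Knapp rescaling reduces it to quadratic forms. The scaling itself gives only the second condition of the theorem. The third and fourth conditions come from waves that are emitted at one focal set and absorbed at another. The localization argument and the proof of Theorem~\ref{SchrodingerTheorem} are in Section~\ref{S5}.

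\subsection{Related estimates}\label{s14}
\paragraph{\bf Vanishing conditions.}
The device described above goes back to Goldberg and Schlag \cite{GoldbergSchlag} and Goldberg \cite{Goldberg}, who used it for the Helmholtz operator. See \cite{LSWW} for a recent endpoint result on the sphere. In these works and in the restriction theorems of \cite{GS}, the surface is compact or is cut off to a compact piece. The estimate from $L_1$ to $L_2$ for the Helmholtz operator on $\R^3$ is the closest predecessor of our four-dimensional result, and the case $n=2$ of Theorem~\ref{SchrodingerTheorem} is its analog for the paraboloid.

Stolyarov \cite{Stolyarov} proved bilinear $L_1$ estimates for anisotropic non-elliptic operators in the plane. Linear embeddings for those operators are derived in \cite[Subsection 1.4]{GS} for $L_p$ data with $p>1$. The case $n=1$ of Theorem~\ref{SchrodingerTheorem} is an inequality of this kind with $p=1$.

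\paragraph{\bf Dispersive estimates.}
Inequalities $\|u\|_{L_q}\lesssim\|Q(D)u\|_{L_p}$ for indefinite forms were proved by Kenig, Ruiz, and Sogge \cite{KRS} on the line of duality. They were extended by Harmse \cite{Harmse} and Oberlin \cite{Oberlin} for the wave operator, and by Jeong, Kwon, and Lee \cite{JKL} in general. These results bound a fixed inverse of $Q(D)$. They require $q>\frac{2(d-1)}{d-2}$, which keeps $p$ away from $1$. Pairing a retarded representation of a solution with an advanced one is known in nonlinear dispersive equations as the double Duhamel argument \cite{CKSTT}.

\section{Quadratic estimates}\label{S2}
In this section and the next, $P$ satisfies either the assumptions of Theorem~\ref{HilbertTheorem} or the conditions of Theorem~\ref{MainTheorem} with $d=3$. We put $\hat f(\zeta)=\int f(z)e^{-iz\cdot\zeta}\,dz$. The function $f\in C_0^\infty(\R^d)$ is always such that $\hat f=0$ on $\Sigma$.

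\subsection{Local form of the cone}\label{s21}
We use dual linear coordinates $\zeta=(\tau,\rho,\xi)$ and $z=(t,v,y)$ on $\R\times\R\times\R^{d-2}$, and write $\eta=\xi/\rho$. The symbol $\eta'$ stands for the first two coordinates of $\eta$ if $d\geq4$, and for $\eta$ itself if $d=3$.

\begin{Def}\label{Chart}
A chart consists of such coordinates, a closed ball $U\subset\R^{d-2}$, a non-zero real function $\psi\in C_0^\infty(\R^{d-2})$ supported in $U$, and a real function $h\in C^\infty(\R^{d-2})$ such that
\begin{equation}\label{Convexity}
\tfrac12I\leq\nabla^2_{\eta'}h\leq2I\ \text{ on }\R^{d-2},\qquad (h(\eta),1,\eta)\in\Sigma\ \text{ for }\eta\in U.
\end{equation}
\end{Def}

By homogeneity, $\hat f(\rho h(\eta),\rho,\rho\eta)=0$ for all $\eta\in U$ and all real $\rho$, of either sign. Lemma~\ref{Localization} below covers $\Sigma$ by finitely many charts. For now we fix one chart and set
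\begin{equation*}
\phi_z(\eta)=v+y\cdot\eta+th(\eta),\qquad z=(t,v,y).
\end{equation*}

\begin{Le}\label{Phase}
There is $c>0$ with the following property. If $|z|=1$ and $|t|<c$, then either $|\phi_z|\geq c$ on $U$, or the derivative of $\phi_z$ in the direction of $y$ is at least $c$ on $U$.
\end{Le}
\begin{proof}
Let $M\geq1$ bound $|\eta|$, $|h|$, and $|\nabla h|$ on $U$, and take $c=(10M)^{-2}$. If $|y|\geq(10M)^{-1}$, the derivative in question is at least $|y|-cM\geq c$. Otherwise $|v|\geq0.9$, and $|\phi_z|\geq0.9-0.1-0.01$.
\end{proof}

For $\rho\in\R$ and $\eta\in U$, define
\begin{equation}\label{Slices}
g_{\rho,\eta}(t)=\iint e^{-i\rho\phi_z(\eta)}f(t,v,y)\,dv\,dy,\qquad G_{\rho,\eta}(t)=\int_{-\infty}^tg_{\rho,\eta}.
\end{equation}
Then $\hat g_{\rho,\eta}(r)=\hat f(\rho h(\eta)+r,\rho,\rho\eta)$. The vanishing condition says that $g_{\rho,\eta}$ has integral zero. Therefore $G_{\rho,\eta}$ has compact support, and
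\begin{equation}\label{TwoSided}
G_{\rho,\eta}(t)=\int_{-\infty}^tg_{\rho,\eta}=-\int_t^{\infty}g_{\rho,\eta},\qquad \hat G_{\rho,\eta}(r)=\frac{\hat g_{\rho,\eta}(r)}{ir}.
\end{equation}

\subsection{The estimate near the cone}\label{s22}
\begin{St}\label{Near}
If $d\geq4$, then
\begin{equation*}
\int_{\R^d}\frac{\psi(\eta)^2|\hat f(\zeta)|^2}{|\rho|^{d-2}(\tau-\rho h(\eta))^2}\,d\zeta\lesssim\|f\|_{L_1}^2.
\end{equation*}
\end{St}
\begin{proof}
For $\eps>0$, consider the squared norms of $\hat f$ on the shifted cones,
\begin{equation*}
\Theta_\eps(r)=\iint\psi(\eta)^2|\hat g_{\rho,\eta}(r)|^2e^{-\eps|\rho|}\,d\rho\,d\eta.
\end{equation*}
Since $d\xi=|\rho|^{d-2}d\eta$, the integral in the proposition is the monotone limit of $\int\Theta_\eps(r)r^{-2}\,dr$ as $\eps\to0$.

Omit the indices $\rho,\eta$ for a moment. By \eqref{TwoSided} and the identity $\partial_t\partial_{t'}|t-t'|=-2\delta(t-t')$,
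\begin{equation*}
\int\frac{|\hat g(r)|^2}{r^2}\,dr=2\pi\int|G|^2=-\pi\iint|t-t'|\,g(t)\overline{g(t')}\,dt\,dt'.
\end{equation*}
Insert \eqref{Slices} and integrate in $\rho$ and $\eta$. All the integrals converge absolutely, and we get
\begin{equation*}
\int\frac{\Theta_\eps(r)}{r^2}\,dr=-\pi\iint E_\eps(z-z')f(z)\overline{f(z')}\,dz\,dz',
\end{equation*}
where
\begin{equation*}
E_\eps(z)=|t|\int\frac{2\eps\,\psi(\eta)^2}{\eps^2+\phi_z(\eta)^2}\,d\eta.
\end{equation*}

It remains to bound $E_\eps$ uniformly in $z$ and $\eps$. Since $E_\eps$ is even, we may assume $t>0$. Freeze the coordinates of $\eta$ other than $\eta'$. By \eqref{Convexity}, $\phi_z$ is a convex function of $\eta'\in\R^2$ with Hessian at least $\frac t2I$. In polar coordinates $(s,\theta)$ centered at its minimum point, we have $\partial_s\phi_z\geq\frac{ts}2$. So along each ray
\begin{equation*}
\int_0^\infty\frac{2\eps}{\eps^2+\phi_z^2}\,s\,ds\leq\frac2t\int_\R\frac{2\eps}{\eps^2+\phi^2}\,d\phi=\frac{4\pi}t.
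\end{equation*}
Integration in $\theta$ and in the frozen coordinates, which range over a bounded set, gives $E_\eps\lesssim1$.
\end{proof}

\subsection{The estimate away from the cone}\label{s23}
The next inequality is false for general functions with integral zero. We prove it by subtracting a term supported on the cone, so that the kernel becomes homogeneous of degree zero. Such kernels were used for $L_1$ estimates of vector fields by Maz'ya \cite{Mazya}.

\begin{St}\label{Away}
For any $d\geq3$, we have $\int_{\R^d}|\hat f(\zeta)|^2|\zeta|^{-d}\,d\zeta\lesssim\|f\|_{L_1}^2$.
\end{St}
\begin{proof}
Let $F\in C_0^\infty$ be defined by $\hat F=|\hat f|^2$. Then $\|F\|_{L_1}\leq\|f\|_{L_1}^2$. Also $\int F=0$, because $0$ lies in the closure of $\Sigma$. The formula
\begin{equation*}
\int_\R(e^{-i\rho a}-1)e^{-\eps|\rho|}\frac{d\rho}{|\rho|}=\log\eps^2-\log(\eps^2+a^2)
\end{equation*}
shows, as $\eps\to0$, that for every $\omega\ne0$
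\begin{equation*}
\Phi(\omega):=\int_\R|\hat f(\rho\omega)|^2\frac{d\rho}{|\rho|}=-2\int F(z)\log|\omega\cdot z|\,dz.
\end{equation*}
Let $\nu$ be the uniform probability measure on the unit sphere. Let $\nu'$ be the image of the normalized measure $\psi^2d\eta$ under the map $\eta\mapsto(h(\eta),1,\eta)$. The integral to be estimated is a constant multiple of $\int\Phi\,d\nu$, while $\int\Phi\,d\nu'=0$. Hence
\begin{equation*}
\int\Phi\,d\nu=-2\int F(z)\Lambda(z)\,dz,\qquad\Lambda(z)=\int\log|\omega\cdot z|\,d(\nu-\nu')(\omega).
\end{equation*}
The masses of $\nu$ and $\nu'$ are equal, so $\Lambda$ is homogeneous of degree zero.

Let $|z|=1$. The contribution of $\nu$ to $\Lambda(z)$ is a constant. If $|t|\geq c$, then $|\partial_{\eta_1}^2\phi_z|\geq c/2$. If $|t|<c$, Lemma~\ref{Phase} applies. In both cases, the set $\{\eta\in U\mid|\phi_z(\eta)|<\delta\}$ has measure $O(\delta^{1/2})$. Since $\phi_z$ is bounded on $U$, the integral $\int|\log|\phi_z||\,\psi^2d\eta$ is bounded uniformly in $z$. This justifies the use of Fubini's theorem and shows that $\Lambda$ is bounded.
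\end{proof}

\subsection{Proof of Theorem~\ref{HilbertTheorem}}\label{s24}
Put $f=P(D)u$. Take the charts from Lemma~\ref{Localization}. Writing each summand in its own coordinates, we have almost everywhere
\begin{equation*}
\frac{|\zeta|^{2m-d}}{P(\zeta)^2}\lesssim|\zeta|^{-d}+\sum_{l=1}^N\frac{\psi_l(\eta)^2}{|\rho|^{d-2}(\tau-\rho h_l(\eta))^2}.
\end{equation*}
Multiply by $|\hat f|^2$ and apply Propositions~\ref{Near} and~\ref{Away}. This proves \eqref{Hilbert}. The last assertion of the theorem follows from the Sobolev embedding $\dot H^{j-d/2}\subset L_{d/(d-j)}$. \qed

\medskip
The case $d=4$, $j=2$ is the ``if'' part of Theorem~\ref{MainTheorem} in dimension four.

\section{The ``if'' part of Theorem~\ref{MainTheorem} in dimension three}\label{S3}
Let $d=3$. Fix a chart and define $w$ by
\begin{equation}\label{DefW}
\hat w(\zeta)=\frac{\psi(\eta)\hat f(\zeta)}{\rho(\tau-\rho h(\eta))}.
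\end{equation}
The functions $G_{\rho,\eta}$ are supported in a fixed interval, and they decay rapidly in $\rho$ together with their derivatives. By \eqref{TwoSided}, $\hat w$ is integrable. The goal of this section is the following bound.

\begin{St}\label{Cubic}
We have $\|w\|_{L_3}\lesssim\|f\|_{L_1}$.
\end{St}

\subsection{Two representations}\label{s31}
Fourier inversion, \eqref{TwoSided}, and the relation $d\xi=|\rho|\,d\eta$ give
\begin{equation}\label{Inversion}
w(z)=\frac i{4\pi^2}\iint\psi(\eta)\sign(\rho)\,e^{i\rho\phi_z(\eta)}G_{\rho,\eta}(t)\,d\rho\,d\eta.
\end{equation}
Define
\begin{equation*}
\K(z)=\lim_{\eps\to0}\int_{\{|\phi_z|>\eps\}}\frac{\psi(\eta)}{\phi_z(\eta)}\,d\eta.
\end{equation*}
For $t\ne0$, the image of $\psi\,d\eta$ under the map $\eta\mapsto-y\eta-th(\eta)$ has a compactly supported density with at worst an inverse square root singularity. This density lies in $L_{3/2}(\R)$, and $v\mapsto\K(t,v,y)$ is $\pi$ times its Hilbert transform. In particular, $\K$ is defined almost everywhere. It is odd and homogeneous of degree $-1$.

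Substitute either of the two formulas for $G_{\rho,\eta}$ into \eqref{Inversion}. The integration against $\sign(\rho)$ is a Hilbert transform in $v$, which commutes with convolution by the density above. We obtain
\begin{equation}\label{Representations}
w(z)=-\frac1{2\pi^2}\int_{\{t'<t\}}\K(z-z')f(z')\,dz'=\frac1{2\pi^2}\int_{\{t'>t\}}\K(z-z')f(z')\,dz',
\end{equation}
where the integration in $v'$ is performed first.

\subsection{Pointwise estimate of the kernel}\label{s32}
For $t>0$, put
\begin{equation*}
H(t,y)=\max_{\eta\in\R}\big(-y\eta-th(\eta)\big),\qquad b(z)=v-H(t,y)=\min_{\eta\in\R}\phi_z(\eta).
\end{equation*}
Both functions are homogeneous of degree one. The function $H(t,\cdot)$ is a Legendre transform, so \eqref{Convexity} gives
\begin{equation}\label{Legendre}
\partial_y^2H(t,y)\geq\frac1{2t}.
\end{equation}
The notation $s_+^{-\alpha}$ means $s^{-\alpha}$ for $s>0$ and zero otherwise. With $c$ from Lemma~\ref{Phase}, set
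\begin{equation*}
\Gamma_0(z)=\one_{\{t>0\}}|z|^{-1},\qquad\Gamma_1(z)=\one_{\{t\geq c|z|\}}\big(tb(z)\big)_+^{-1/2},\qquad\Gamma=\Gamma_0+\Gamma_1.
\end{equation*}

\begin{Le}\label{Pointwise}
If $t>0$ and $b(z)\ne0$, then $|\K(z)|\lesssim\Gamma(z)$.
\end{Le}
\begin{proof}
By homogeneity, let $|z|=1$. Suppose first that $t<c$, and apply Lemma~\ref{Phase}. If $|\phi_z|\geq c$ on $U$, the bound $|\K(z)|\lesssim1$ is clear. If $|\phi_z'|\geq c$ on $U$, take $\phi_z$ as the variable of integration. Then $\K(z)$ is a value of the Hilbert transform of a function with bounded support and bounded $C^1$ norm, and again $|\K(z)|\lesssim1$.

Now let $t\geq c$. The minimum point $\eta_0$ of $\phi_z$ stays in a bounded set, and $\phi_z''\geq c/2$. The substitution $\sigma=\sign(\eta-\eta_0)\sqrt{\phi_z(\eta)-b}$ is a diffeomorphism of the line, with bounds on compact sets that are uniform in $z$. It gives
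\begin{equation*}
\K(z)=\pv\int_\R\frac{A(\sigma)}{b+\sigma^2}\,d\sigma,
\end{equation*}
where $A$ has uniformly bounded support and uniformly bounded $C^2$ norm. If $b>0$, then $|\K(z)|\leq\pi\|A\|_{L_\infty}b^{-1/2}$. If $b=-\beta^2<0$, partial fractions give
\begin{equation*}
\K(z)=\frac{\tilde A(\beta)-\tilde A(-\beta)}{2\beta},\qquad\tilde A(\beta)=\pv\int_\R\frac{A(\sigma)}{\sigma-\beta}\,d\sigma.
\end{equation*}
The derivative of $\tilde A$ is the same transform of $A'$, so it is uniformly bounded. Thus $|\K(z)|\lesssim1$ in this case.
\end{proof}

The singularity of $\K$ lies on one side of the surface $b=0$ only. This is essential: with $|b|^{-1/2}$ in place of $b_+^{-1/2}$, the next lemma would fail.

\subsection{The product estimate}\label{s33}
\begin{Le}\label{Product}
We have $\displaystyle\sup_{Z\in\R^3}\int_{\R^3}\Gamma(z)^{3/2}\,\Gamma(Z-z)^{3/2}\,dz<\infty$.
\end{Le}
\begin{proof}
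Let $Z=(T,V,Y)$. The integrand vanishes unless $0<t<T$. Put $t'=T-t$ and
\begin{equation*}
J_{ik}(t)=\iint\Gamma_i(z)^{3/2}\,\Gamma_k(Z-z)^{3/2}\,dv\,dy,\qquad i,k\in\{0,1\}.
\end{equation*}
Since $\int_0^T(tt')^{-1/2}dt=\pi$, it is enough to show that $J_{ik}(t)\lesssim(tt')^{-1/2}$.

\paragraph{\bf Case $i=k=0$.}
We have $\iint|z|^{-3}dv\,dy=2\pi/t$, and the Cauchy--Schwarz inequality gives the bound.

\paragraph{\bf Case $i\ne k$.}
By symmetry, let $i=1$. On the support of $\Gamma_1$ we have $0\leq b\lesssim t$. Hence $\int\Gamma_1(z)^{3/2}dv\lesssim t^{-1/2}$ for every $y$, and
\begin{equation*}
J_{10}(t)\lesssim t^{-1/2}\int_\R\big(t'^2+(Y-y)^2\big)^{-3/4}dy\lesssim(tt')^{-1/2}.
\end{equation*}

\paragraph{\bf Case $i=k=1$.}
The sum
\begin{equation*}
b(z)+b(Z-z)=V-H(t,y)-H(t',Y-y)=:\beta(y)
\end{equation*}
does not depend on $v$. The integral in $v$ is therefore bounded by a beta integral:
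\begin{equation*}
J_{11}(t)\leq(tt')^{-3/4}\iint b_+^{-3/4}(\beta(y)-b)_+^{-3/4}\,db\,dy\lesssim(tt')^{-3/4}\int\beta(y)_+^{-1/2}\,dy.
\end{equation*}
By \eqref{Legendre}, $\beta''\leq-\kappa$ with $\kappa=T/(2tt')$. If $\beta$ is positive somewhere, it is positive exactly on a bounded interval $(y_1,y_2)$, and there $\beta(y)\geq\frac\kappa2(y-y_1)(y_2-y)$. So the last integral is at most $\pi\sqrt{2/\kappa}$. We conclude that
\begin{equation*}
J_{11}(t)\lesssim(tt')^{-1/4}T^{-1/2}\leq(tt')^{-1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Cubic}]
Multiply the two representations \eqref{Representations}. Lemma~\ref{Pointwise} and the oddness of $\K$ give
\begin{equation*}
|w(z)|^2\lesssim\iint\Gamma(z-z')\,\Gamma(z''-z)\,|f(z')|\,|f(z'')|\,dz'\,dz''.
\end{equation*}
Take the $L_{3/2}$ norm in $z$. By Minkowski's inequality and Lemma~\ref{Product}, we get $\|w\|_{L_3}^2\lesssim\|f\|_{L_1}^2$.
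\end{proof}

\subsection{End of the proof}\label{s34}
Let $f=P(D)u$ and $|\alpha|=m-2$. Let $w_l$ be the function \eqref{DefW} for the $l$-th chart of Lemma~\ref{Localization}. That lemma gives
\begin{equation*}
\zeta^\alpha\hat u=\frac{\zeta^\alpha\hat f}{P}=m_0\frac{\hat f}{|\zeta|^2}+\sum_{l=1}^Nm_l\hat w_l,
\end{equation*}
where the functions $m_0=\chi_0\zeta^\alpha|\zeta|^2/P$ and $m_l=\chi_l\zeta^\alpha\rho(\tau-\rho h_l)/P$ are homogeneous of degree zero and smooth outside the origin. By the Mikhlin theorem, they are Fourier multipliers of $L_3$. The terms with $l\geq1$ are bounded by Proposition~\ref{Cubic}. For the remaining term, the embedding $\dot H^{1/2}(\R^3)\subset L_3$ and Proposition~\ref{Away} give
\begin{equation*}
\big\||D|^{-2}f\big\|_{L_3}\lesssim\big\||D|^{-3/2}f\big\|_{L_2}\lesssim\|f\|_{L_1}.
\end{equation*}
This proves \eqref{Main} for $d=3$. \qed

\section{Sharpness}\label{S4}
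In this section, $P$ is an arbitrary polynomial satisfying \eqref{Main}, and $q=\frac d{d-2}$. The inequality extends to Schwartz functions by density, and it is preserved by linear changes of variables. We derive the four conditions of Theorem~\ref{MainTheorem} in turn.

\subsection{Fundamental solutions}\label{s41}
\paragraph{\bf Necessity of the first condition.}
This is a special case of the results of \cite{VS}; we include the short argument. Suppose $\Sigma$ is empty. Take $\chi\in C_0^\infty(\R^d)$ equal to one near the origin, and define Schwartz functions by $\hat u_\eps=(\chi(\eps\zeta)-\chi(\zeta))/P(\zeta)$. The norms $\|P(D)u_\eps\|_{L_1}$ are bounded. By \eqref{Main} and the Mikhlin theorem, the functions with Fourier transforms $(\chi(\eps\zeta)-\chi(\zeta))|\zeta|^{-2}$ are bounded in $L_q$. As $\eps\to0$, they converge as distributions to a non-zero multiple of $|z|^{2-d}$ plus a bounded function. This limit is not in $L_q$ near the origin, a contradiction.

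\subsection{Knapp examples}\label{s42}
Let $\zeta_0\in\Sigma$. By Euler's identity, $\zeta_0\cdot\nabla P(\zeta_0)=0$. We may thus choose coordinates $(\tau,\rho,\xi)$ in which $\zeta_0=(0,1,0)$ and $\nabla_\xi P(\zeta_0)=0$. Then
\begin{equation}\label{Taylor}
P(\eps^2\tau,\rho,\eps\xi)=\eps^2\rho^{m-2}Q(\tau,\rho,\xi)+O(\eps^3),\qquad Q=\gamma\tau\rho+B(\xi).
\end{equation}
Here $\gamma=\partial_\tau P(\zeta_0)$, and the remainder is a polynomial whose coefficients are $O(\eps^3)$. The point $\zeta_0$ is regular if and only if $\gamma\ne0$. In that case, $2B$ is the curvature form.

\begin{Le}\label{Transference}
The form $Q$ satisfies
\begin{equation}\label{Model}
\|w\|_{L_q}\lesssim\|Q(D)w\|_{L_1},\qquad w\in C_0^\infty(\R^d).
\end{equation}
\end{Le}
\begin{proof}
Apply \eqref{Main} to $u(\eps^2t,v,\eps y)$, keeping only the derivative $\partial_v^{m-2}$ on the left. The change of variables has Jacobian $\eps^{d}$, so both sides acquire the factor $\eps^{2-d}$. Letting $\eps\to0$, we get
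\begin{equation*}
\|\partial_v^{m-2}u\|_{L_q}\lesssim\|Q(D)\partial_v^{m-2}u\|_{L_1}.
\end{equation*}
Given $w$, let $u$ be its $(m-2)$-fold convolution in the variable $v$ with $\one_{[0,L]}$. Then $\partial_v^{m-2}u$ is the finite difference of $w$ of order $m-2$ with step $L$. For large $L$, the translates of $w$ that appear in it have disjoint supports. So the left-hand side is at least $\|w\|_{L_q}$, while the right-hand side is at most $2^{m-2}\|Q(D)w\|_{L_1}$.
\end{proof}

\paragraph{\bf Necessity of the second condition.}
If $\gamma=0$ or $B$ is degenerate, then $Q$ is degenerate. After a linear change, $Q(D)$ does not involve one of the variables. Dilation by $L$ in that variable turns \eqref{Model} into $L^{1/q}\lesssim L$, which fails as $L\to0$.

\subsection{Astigmatic beams}\label{s43}
\paragraph{\bf Necessity of the third condition.}
Let $d\geq5$, so that $q<2$, and put $n=d-2$. We now know that $Q$ is non-degenerate. After a linear change, we may assume that
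\begin{equation*}
Q(D)=\partial_t\partial_v+\sum_{k=1}^n\epsilon_k\partial_{y_k}^2,\qquad\epsilon_k=\pm1.
\end{equation*}
We use solutions of Bateman's type; see \cite{KPC} for their astigmatic form. Given real numbers $t_k$ and positive numbers $\delta_k$, set $s_k=t_k+i\epsilon_k\delta_k$ and
\begin{equation}\label{Beam}
\varphi=v+\sum_{k=1}^n\frac{\epsilon_ky_k^2}{4(t-s_k)},\qquad a(t)=\prod_{k=1}^n(t-s_k)^{-1/2},
\end{equation}
with continuous branches of the roots. Direct differentiation gives
\begin{equation*}
\partial_t\varphi+\sum_k\epsilon_k(\partial_{y_k}\varphi)^2=0,\qquad a'+a\sum_k\epsilon_k\partial^2_{y_k}\varphi=0,\qquad\operatorname{Im}\varphi=\sum_k\frac{\delta_ky_k^2}{4|t-s_k|^2}.
\end{equation*}
Hence $Q(D)[aF(\varphi)]=0$ for every entire function $F$. We take $F(\varphi)=\int\theta(\rho)e^{i\rho\varphi}d\rho$ with a non-zero $\theta\in C_0^\infty((1,2))$. This function and its derivatives decay rapidly in the closed upper half-plane. Shifting $v$ and dilating each $y_k$, we find that for fixed $t$
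\begin{equation}\label{BeamNorm}
\|aF(\varphi)\|_{L_r(dv\,dy)}=C_{F,r}\prod_{k=1}^n|t-s_k|^{\frac1r-\frac12}\,\delta_k^{-\frac1{2r}},\qquad 1\leq r<\infty.
\end{equation}
The same formula holds for $F'$.

Let $\delta$ be small. We make the beam focus in $y_1$ at time $0$ and in $y_2$ at time $1$:
\begin{equation*}
(t_1,\delta_1)=(0,\delta),\qquad(t_2,\delta_2)=(1,\delta),\qquad(t_k,\delta_k)=(0,1)\ \text{ for }k\geq3.
\end{equation*}
Choose a smooth function $\chi(t)$ supported in $[0,1]$ and equal to one on $[\delta,1-\delta]$, with $\int|\chi'|=2$. Then $w=\chi aF(\varphi)$ is a Schwartz function, and $Q(D)w=\chi'aF'(\varphi)$. On the support of $\chi'$, one of the numbers $|t-s_1|$ and $|t-s_2|$ is comparable to $\delta$, and all the other $|t-s_k|$ are comparable to one. For $t\in[\frac13,\frac23]$, all of them are comparable to one. By \eqref{BeamNorm},
\begin{equation}\label{BeamBounds}
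\|Q(D)w\|_{L_1}\lesssim\delta^{-1/2},\qquad\|w\|_{L_q}\gtrsim\delta^{-1/q}.
\end{equation}
Since $q<2$, this contradicts \eqref{Model} as $\delta\to0$.

\subsection{Two circles}\label{s44}
\paragraph{\bf Necessity of the fourth condition.}
It remains to exclude the case where $d=4$ and $B$ is indefinite. Here $q=2$, and the two powers in \eqref{BeamBounds} are equal, so a finer example is needed. The form $Q$ has signature $(2,2)$, and we may take $Q(D)=\Delta_x-\Delta_y$ with $x,y\in\R^2$.

Our source will be carried by the circles
\begin{equation*}
S_1=\{|x|=1,\ y=0\},\qquad S_2=\{x=0,\ |y|=1\}.
\end{equation*}
Every point of $S_1$ is joined to every point of $S_2$ by a null segment. This is the configuration used by Lenz for the unit distance problem, see \cite{Erdos}. Put $r=|x|$, $s=|y|$, and
\begin{equation*}
N=\big(1-(r+s)^2\big)\big(1-(r-s)^2\big)=1-2(r^2+s^2)+(r^2-s^2)^2.
\end{equation*}

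\begin{Le}\label{Circles}
The function $W=\one_{\{r+s<1\}}N^{-1/2}$ is integrable and compactly supported, and $(\Delta_x-\Delta_y)W$ is a finite measure. However, $W\notin L_2$.
\end{Le}
\begin{proof}
The polynomial $N$ is positive for $r+s<1$. It vanishes to first order on the hypersurface $\{r+s=1,\ r>0,\ s>0\}$. Hence $W$ is locally integrable outside $S_1\cup S_2$, and $W\notin L_2$.

Write $p=r^2-s^2$. We have $\nabla_xN=4(p-1)x$ and $\nabla_yN=-4(p+1)y$. It follows that
\begin{equation*}
|\nabla_xN|^2-|\nabla_yN|^2=16pN,\qquad(\Delta_x-\Delta_y)N=24p.
\end{equation*}
Therefore
\begin{equation*}
(\Delta_x-\Delta_y)[F(N)]=8p\,\big(2NF''(N)+3F'(N)\big).
\end{equation*}
Where $\nabla N\ne0$, this identity holds for every distribution $F$. For $F(N)=N_+^{-1/2}$, the distribution $F'$ is homogeneous of degree $-\frac32$, so the right-hand side is zero by Euler's identity. Thus $(\Delta_x-\Delta_y)W=0$ outside $S_1\cup S_2$.

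Near $S_1$, with $\sigma=1-r$, we have $W\lesssim(\sigma^2-s^2)^{-1/2}\one_{\{s<\sigma\}}$. The integral of this bound over $y\in\R^2$ is $2\pi\sigma$. The same applies to $S_2$. So the integral of $W$ over the $\delta$-neighborhood of $S_1\cup S_2$ is $O(\delta^2)$. In particular, $W$ is integrable.

Let $\chi_\delta$ be a cutoff supported in that neighborhood and equal to one near the circles, with $|\nabla^k\chi_\delta|\lesssim\delta^{-k}$ for $k\leq2$. For any test function $\varphi$,
\begin{equation*}
|\langle(\Delta_x-\Delta_y)W,\varphi\rangle|=|\langle W,(\Delta_x-\Delta_y)(\chi_\delta\varphi)\rangle|\lesssim\|\varphi\|_{L_\infty}+\delta\|\varphi\|_{C^2}.
\end{equation*}
Letting $\delta\to0$ proves that $(\Delta_x-\Delta_y)W$ is a finite measure.
\end{proof}

Apply \eqref{Model} to mollifications of $W$. The right-hand sides stay bounded, so $W\in L_2$ by Fatou's lemma. This contradiction completes the proof of Theorem~\ref{MainTheorem}.

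\begin{proof}[Proof of Corollary~\ref{Quadratic}]
Degenerate forms are excluded by the dilation used in Subsection~\ref{s42}, and definite forms have empty $\Sigma$. For a non-degenerate form of signature $(k,l)$ with $k,l\geq1$, every point of $\Sigma$ is regular and the curvature form has signature $(k-1,l-1)$. It remains to apply Theorem~\ref{MainTheorem}.
\end{proof}

\section{Additional lemmas and supplementary material}\label{S5}

\subsection{Localization argument}\label{s51}
\begin{Le}\label{Localization}
Let $P$ be as in Section~\ref{S2}. There are charts with data $(\psi_l,h_l)$, $1\leq l\leq N$, and functions $\chi_0,\ldots,\chi_N$ with the following properties.
\begin{enumerate}
\item The functions $\chi_l$ are homogeneous of degree zero and smooth outside the origin, their sum is one, and $\chi_0$ vanishes in a neighborhood of $\Sigma$.
\item Let $l\geq1$. In a conic neighborhood of $\supp\chi_l\setminus\{0\}$, and in the coordinates of the $l$-th chart, we have $\rho\ne0$ and $\psi_l(\eta)=1$, and the quotient $(\tau-\rho h_l(\eta))/P$ is smooth.
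\end{enumerate}
\end{Le}
\begin{proof}
Take $\zeta_0\in\Sigma$ and coordinates as in \eqref{Taylor}. By the implicit function theorem, in a conic neighborhood of $\zeta_0$ the polynomial $P$ is the product of a non-vanishing smooth function and $\tau-\rho h(\eta)$, where
\begin{equation*}
h=h_2+O(|\eta|^3),\qquad h_2=-B/\gamma.
\end{equation*}
After changing the sign of $\tau$ if necessary and making a linear change of $\xi$, the curvature assumption allows us to arrange that $\nabla^2_{\eta'}h_2=I$.

Let $\chi\in C_0^\infty(\R^{d-2})$ equal one on the unit ball. For small $\eps$, the function $h_2+\chi(\cdot/\eps)(h-h_2)$ is defined on all of $\R^{d-2}$ and satisfies \eqref{Convexity} with $U=\{|\eta|\leq\eps\}$. Choose $\psi$ supported in $U$ and equal to one near the origin. We obtain a chart that has the second property in a conic neighborhood of $\zeta_0$.

Finitely many such neighborhoods cover the intersection of $\Sigma$ with the unit sphere. Add the complement of $\Sigma$ to this cover, take a subordinate partition of unity on the sphere, and extend it by homogeneity.
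\end{proof}

\subsection{Proof of Theorem~\ref{SchrodingerTheorem}}\label{s52}
Suppose $B$ is non-degenerate. The unitary group $U(t)=e^{itB(\nabla)}$ satisfies $\|U(t)\|_{L_1\to L_\infty}\lesssim|t|^{-n/2}$. Put $f=(i\partial_t+B(\nabla))u$ and $F(t)=\|f(t,\cdot)\|_{L_1(\R^n)}$. Since $u$ has compact support, we have the analog of \eqref{TwoSided},
\begin{equation*}
u(t)=-i\int_{-\infty}^tU(t-t')f(t')\,dt'=i\int_t^\infty U(t-t'')f(t'')\,dt''.
\end{equation*}
Taking the scalar product of the two expressions, we get
\begin{equation}\label{Pairing}
\|u(t)\|_{L_2(\R^n)}^2\lesssim\iint_{\{t'<t<t''\}}(t''-t')^{-n/2}F(t')F(t'')\,dt'\,dt''.
\end{equation}

\paragraph{\bf Case $n=2$.}
Integration of \eqref{Pairing} in $t$ gives \eqref{Schrodinger}.

\paragraph{\bf Case $n=1$.}
We also have $\|u(t)\|_{L_\infty}\lesssim\int|t-s|^{-1/2}F(s)\,ds$. Multiply this by \eqref{Pairing} and integrate in $t$:
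\begin{equation*}
\|u\|_{L_3}^3\lesssim\iiint_{\{t'<t''\}}F(t')F(t'')F(s)\bigg((t''-t')^{-1/2}\int_{t'}^{t''}|t-s|^{-1/2}dt\bigg)dt'\,dt''\,ds.
\end{equation*}
The expression in parentheses is bounded by an absolute constant, and \eqref{Schrodinger} follows.

\paragraph{\bf Case $n\geq3$.}
We may assume that $B(\nabla)=\sum_k\epsilon_k\partial_{y_k}^2$. Take $a$, $\varphi$, and $\chi$ from Subsection~\ref{s43}, set $v=0$, and let $u=\chi ae^{i\varphi}$. Then $(i\partial_t+B(\nabla))u=i\chi'ae^{i\varphi}$. Formula \eqref{BeamNorm} holds for $ae^{i\varphi}$ with the norm taken in $y$ only. So the bounds \eqref{BeamBounds} hold with $q=\frac{n+2}n<2$, and \eqref{Schrodinger} fails.

Finally, if $B$ is degenerate, \eqref{Schrodinger} fails by dilation in a variable that the operator does not involve. \qed

\end{document}
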